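# A short proof of the moderate deviation principle for slow–fast stochastic reaction–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, under weaker hypotheses, of the moderate deviation principle of Gasteratos, Salins and Spiliopoulos. It uses no Kolmogorov equation, Itô formula, Galerkin approximation or occupation measures. The proof also shows that their rate function omits a term arising from the dependence of the fast equation on the slow variable. We prove the principle with the corrected rate function, show that the original statement holds exactly when this term vanishes, and give a linear example in which it does not.

## 1. The theorem

### 1.1 Setting

Let $H=L^2(0,L)$, with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. Put $\mathcal C=C([0,T];H)$ and $\mathcal H=L^2(0,T;H)$. We write $(\cdot,\cdot)$ for the inner product of $\mathcal H$, and $\|\cdot\|$ for the norms of $\mathcal H$, $\mathcal H^2$ and $L^2(0,T)$. Consider the mild solution of

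$$
\begin{aligned}
dX^\varepsilon&=[A_1X^\varepsilon+F(X^\varepsilon,Y^\varepsilon)]\,dt+\sqrt\varepsilon\,\Sigma(X^\varepsilon,Y^\varepsilon)\,dw_1,& X_0^\varepsilon&=x_0\in H,\\
dY^\varepsilon&=\delta^{-1}[A_2Y^\varepsilon+G(X^\varepsilon,Y^\varepsilon)]\,dt+\delta^{-1/2}dw_2,& Y_0^\varepsilon&=y_0\in H.
\end{aligned}\tag{1}
$$

Here $w_1,w_2$ are independent cylindrical Wiener processes, with augmented filtration $(\mathcal F_t)$. We set $F(x,y)(\xi)=f(\xi,x(\xi),y(\xi))$. The maps $G,\Sigma,F_x,F_y,G_x,G_y$ are defined in the same way from $g,\sigma,f_x,f_y,g_x,g_y$. Bounded functions act on $H$ by multiplication. The functions $f,g,\sigma$ are measurable, and we assume the following.

**(A)** Each $-A_i$ is self-adjoint, with an orthonormal eigenbasis $(e_{i,k})_k$ that is bounded in $L^\infty$. The eigenvalues satisfy $a_{i,k}\ge0$, $\liminf_k a_{i,k}/k^2>0$ and $\lambda:=\min_k a_{2,k}>0$. We write $S_i(t)=e^{tA_i}$.

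**(B)** The functions $f,g$ are $C^1$ in $(x,y)$, and $f(\cdot,0,0),g(\cdot,0,0)\in H$. Their first derivatives are bounded and uniformly continuous in $(x,y)$, uniformly in $\xi$. With $L_g=\sup|g_y|$, we have $\kappa:=\lambda-L_g>0$.

**(C)** The function $\sigma$ is Lipschitz in $(x,y)$, uniformly in $\xi$, and $0<c_1\le\sigma\le c_2$.

**(D)** As $\varepsilon\to0$, the parameters $h=h(\varepsilon)$ and $\delta=\delta(\varepsilon)$ satisfy
$$h\to\infty,\qquad r:=\sqrt\varepsilon\,h\to0,\qquad \gamma_\varepsilon:=\sqrt{\delta/\varepsilon}\to\gamma\in[0,\infty).$$

Let $Y^{x,y}$ solve the frozen equation $dY=[A_2Y+G(x,Y)]\,d\tau+dw_2$ with $Y_0=y$. Let $\mu^x$ be its invariant measure, and write $\bar\phi(x)=\int\phi(x,y)\,\mu^x(dy)$. The averaged path $\bar X$ solves $\partial_t\bar X=A_1\bar X+\bar F(\bar X)$ with $\bar X_0=x_0$. Define

$$
\Psi_\tau(x,y)=\mathbb E\big[F_y(x,Y^{x,y}_\tau)\,D_yY^{x,y}_\tau\big],\qquad
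\Psi=\int_0^\infty\Psi_\tau\,d\tau,\qquad
M(x,y)u=\Sigma(x,y)u_1+\gamma\Psi(x,y)u_2,
$$

$$
B(t)=\int(F_x+\Psi G_x)(\bar X_t,y)\,\mu^{\bar X_t}(dy),\qquad
Q(t)=\int(MM^*)(\bar X_t,y)\,\mu^{\bar X_t}(dy).
$$

Operator integrals are taken in the strong sense. These operators are uniformly bounded (§2.1), and $Q\ge c_1^2$. The operator $\Psi$ is called $\Psi_2^0$ in [GSS].

**Theorem.** *Assume (A)–(D), and let $\eta^\varepsilon=(X^\varepsilon-\bar X)/r$. For every bounded continuous $\Lambda:\mathcal C\to\mathbb R$,*

$$
\lim_{\varepsilon\to0}\,-h^{-2}\log\mathbb E\,e^{-h^2\Lambda(\eta^\varepsilon)}=\inf_{\mathcal C}\,(I+\Lambda).
$$

*Here*

$$
I(\psi)=\frac12\int_0^T\big|Q(t)^{-1/2}\big(\dot\psi_t-A_1\psi_t-B(t)\psi_t\big)\big|^2dt
$$

*on $\mathcal W=\{\psi\in H^1(0,T;H)\cap L^2(0,T;D(A_1)):\psi_0=0\}$, and $I=\infty$ elsewhere. The sublevel sets of $I$ are compact.*

Equivalently [DE, §1.2], $\eta^\varepsilon$ satisfies the large deviation principle in $\mathcal C$ with speed $h^2$ and good rate function $I$. Section 6.1 gives the "viable pair" form of $I$.

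### 1.2 Previous results and what is new

The best previous result for (1) is Theorem 3.3 of Gasteratos, Salins and Spiliopoulos [GSS], with the explicit rate function in their Proposition 7.1. Its proof occupies most of a 96-page paper, and I know of no other. All numbering and comments here refer to the arXiv text of [GSS].

Finite-dimensional results are due to Guillin [Gu] and Morse–Spiliopoulos [MS], among others. Qian and Yin [QY] treat evolution equations whose fast environment is an independent Markov process or a finite-state chain, which does not cover the coupled system (1).

This paper makes three contributions.

1. **A short proof.** We compare the controlled fast process with a process $\hat Y$ that depends neither on the control nor on the random slow path. The singular term then involves only $\hat Y$, and it vanishes by Gaussian concentration (Lemma 1). The rescaled difference solves a linear equation. Duhamel's formula and one covariance estimate identify its effect (Lemma 3).

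2. **Weaker hypotheses.** We do not need $x_0,y_0\in H^a$, the condition $\lambda>3L_g$, or second and third derivatives. The hypotheses of [GSS] imply ours, and their Regimes 1 and 2 are $\gamma=0$ and $\gamma>0$. For (B), note that bounds on $g_{xx}$ and $g_{yy}$ make $g_x$ and $g_y$ uniform limits of Lipschitz difference quotients.

3. **A correction.** The theorem in [GSS] has $\int F_x\,d\mu^{\bar X_t}$ in place of $B(t)$. When $\int\Psi G_x\,d\mu^{\bar X_t}$ vanishes, for instance when $g$ does not depend on $x$, our conclusion is exactly theirs. **In every other case their statement is false** (§6.2–6.3). Such a term is to be expected, since $\mu^x$ depends on $x$. Both [MS] and the central limit theorem of [RXY] use the derivative of the averaged drift, and [QY] find an analogous term for switching chains.

Several ideas are borrowed. The variational method is that of [BoD, BuD, BDM], and freezing the slow variable goes back to Khasminskii [Kh]. Uncontrolled comparison processes and the feedback control of §5 appear in [HSS, GSS]. Deriving Gaussian inequalities from the variational formula follows Borell and Lehec [Bo, Le]. Comparing a controlled solution with a skeleton driven by the same control is in the spirit of [MSZ].

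Beyond textbook analysis and probability, we quote only the following:

- the variational formula of §2.3;
- well-posedness of (1) and of its controlled version [DZ1, BDM];
- existence and uniqueness of $\mu^x$, with $\int|y|^2\mu^x(dy)\le C(1+|x|^2)$ [DZ2, CF].

## 2. Preliminaries

Constants $C$ do not depend on small $\varepsilon$. By (B) and (C), each $D\in\{F_x,F_y,G_x,G_y,\Sigma\}$ is uniformly continuous as a map $H^2\to H$. Indeed, for every $\varrho>0$ there is $C_\varrho$ such that

$$
|D(x,y)-D(x',y')|\le\varrho+C_\varrho\big(|x-x'|+|y-y'|\big).\tag{2}
$$

The left side is the $H$-norm of a function, and (2) follows by integrating the corresponding pointwise bound.

### 2.1 The linearized fast equation

Let $V(\tau,\xi)$ be measurable and bounded in absolute value by $L_g$. Let $U_V(\tau)z_0$ be the mild solution of $\dot z=(A_2+V(\tau))z$ starting from $z_0$. Then

$$
|U_V(\tau)|_{\rm op}\le e^{-\kappa\tau},\qquad
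|U_V(\tau)-U_{V'}(\tau)|_{\rm op}^2\le C\int_0^\tau|V(\theta)-V'(\theta)|^2d\theta.\tag{3}
$$

The first bound is Gronwall's inequality applied to $e^{\lambda\tau}|z_\tau|$. For the second, (A) gives, for any bounded function $W$,

$$
|S_2(t)W|_{\rm op}^2\le|WS_2(t)|_{\rm HS}^2\le C|W|^2\sum_ke^{-2a_{2,k}t},
$$

and the last sum is integrable on $(0,\infty)$. Moreover,

$$
U_V-U_{V'}=S_2*\big[V(U_V-U_{V'})+(V-V')U_{V'}\big].
$$

So $m=\sup_{[0,\tau]}|U_V-U_{V'}|_{\rm op}$ satisfies $m\le(L_g/\lambda)m+C(\int_0^\tau|V-V'|^2)^{1/2}$. This proves (3).

By Duhamel's formula, the solution of $\delta\dot z=(A_2+V(t))z+b_t$ with $z_0=0$ is

$$
z_t=\int_0^{t/\delta}U_{V(t-\delta\tau+\delta\,\cdot)}(\tau)\,b_{t-\delta\tau}\,d\tau.\tag{4}
$$

Hence

$$
|z_t|\le\int_0^{t/\delta}e^{-\kappa\tau}|b_{t-\delta\tau}|\,d\tau,\qquad
\int_0^t|z_s|^2ds\le\kappa^{-2}\int_0^t|b_s|^2ds.\tag{5}
$$

Take two solutions of the fast equation with the same noise and with slow inputs $x_t$ and $x'_t$. By the mean value formula, their difference solves such a linear equation, with $|b_t|\le C|x_t-x'_t|$. In particular,

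$$
|Y^{x,y}_\tau-Y^{x',y'}_\tau|\le e^{-\kappa\tau}|y-y'|+C|x-x'|.\tag{6}
$$

Taking $x'=x$ and integrating $y'$ against $\mu^x$ gives, for $1$-Lipschitz $\phi$,

$$
|\mathbb E\,\phi(x,Y^{x,y}_\tau)-\bar\phi(x)|\le Ce^{-\kappa\tau}(1+|x|+|y|).\tag{7}
$$

By (6) and (7), $\bar F$ is Lipschitz, so $\bar X\in\mathcal C$ is well defined.

The mean value formula, (2), (3) and (6) also give $D_yY^{x,y}_\tau=U_{G_y(x,Y^{x,y})}(\tau)$. Thus $|\Psi_\tau|_{\rm op}\le Ce^{-\kappa\tau}$. For $\chi\in L^\infty$, the same estimates show that $\Psi_\tau^*\chi$ is uniformly continuous on $H^2$. By dominated convergence in $\tau$,

$$
\Psi^*\chi:H^2\to H\ \text{ is bounded and uniformly continuous.}\tag{8}
$$

### 2.2 The slow convolution

For $v\in\mathcal H$, put $(\mathcal Sv)_t=\int_0^tS_1(t-s)v_s\,ds$. In the $k$-th mode the kernel is $q_{k,t}(s)=1_{\{s<t\}}e^{-a_{1,k}(t-s)}$. Direct integration gives

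$$
\|q_{k,t}-q_{k,t'}\|^2\le\min\big(|t-t'|,\,1/a_{1,k}\big).\tag{9}
$$

Consequently $|(\mathcal Sv)_t-(\mathcal Sv)_{t'}|\le|t-t'|^{1/2}\|v\|$, and the modes $k>n$ contribute at most $\sup_{k>n}a_{1,k}^{-1/2}\|v\|$ to $\|\mathcal Sv\|_{\mathcal C}$. By the Arzelà–Ascoli theorem, $\mathcal S:\mathcal H\to\mathcal C$ is compact.

The Volterra operator $1-\mathcal SB$ is invertible on $\mathcal C$, so

$$\Gamma=(1-\mathcal SB)^{-1}\mathcal S:\mathcal H\to\mathcal C$$

is also compact. The path $\psi=\Gamma v$ solves $\dot\psi=A_1\psi+B\psi+v$ with $\psi_0=0$. By $L^2$ regularity for self-adjoint generators, $\Gamma$ maps $\mathcal H$ bijectively onto $\mathcal W$. Therefore

$$
I(\Gamma v)=J(v):=\tfrac12(Q^{-1}v,v).\tag{10}
$$

The sublevel sets of $J$ are weakly compact, so those of $I$ are compact.

We shall also use

$$
\int_s^T|\bar X_t-\bar X_{t-s}|^2dt\le Cs,\qquad 0\le s\le T.\tag{11}
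$$

To see this, write $\bar X=S_1(\cdot)x_0+\mathcal S\bar F(\bar X)$. The second term is $\frac12$-Hölder. For the first, the integral is at most

$$\sum_{k:\,a_{1,k}>0}\langle x_0,e_{1,k}\rangle^2\,\frac{(1-e^{-a_{1,k}s})^2}{2a_{1,k}}\le \frac s2|x_0|^2.$$

### 2.3 The variational formula

For a bounded measurable functional $\Phi$ of $w=(w_1,w_2)$ and any $h>0$, we have [BuD, BDM]

$$
-h^{-2}\log\mathbb E\,e^{-h^2\Phi(w)}=\inf_u\,\mathbb E\Big[\tfrac12\|u\|^2+\Phi\Big(w+h\int_0^\cdot u_s\,ds\Big)\Big].\tag{12}
$$

The infimum is over progressively measurable $u=(u_1,u_2)$ with $\|u\|<\infty$ almost surely.

Let $\mathcal U_N$ be the set of such controls with $\|u\|\le N$ almost surely, and put $c=\sup|\Phi|$. Restricting (12) to $\mathcal U_N$ raises the infimum by at most $8c^2/N^2$. Indeed, a control that does at least as well as $u=0$ has $\mathbb E\|u\|^2\le4c$. Switching it off when $\int_0^t|u|^2$ reaches $N^2$ changes it with probability at most $4c/N^2$.

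## 3. Averaging without control

Let $\hat Y$ solve the fast equation in (1) with $X^\varepsilon$ replaced by the deterministic path $\bar X$. For any function $\phi$ on $H^2$, write $\hat\phi(t)=\phi(\bar X_t,\hat Y_t)$.

**Lemma 1.** *There is $C$ such that, for every $1$-Lipschitz $\phi:H^2\to\mathbb R$ and every deterministic $q\in L^2(0,T)$,*

$$
\Big\|\int_0^Tq(t)\big[\hat\phi(t)-\bar\phi(\bar X_t)\big]dt\Big\|_{L^8(\Omega)}\le C\sqrt\delta\,\|q\|.
$$

*If instead $\phi$ is bounded and uniformly continuous, the left side tends to $0$.*

**Proof.** *Fluctuation.* Let $\Phi=\int_0^Tq\hat\phi\,dt$. Shifting $w$ by $\int_0^\cdot u$ changes $\hat Y$ by a function of the form (4) with $b=\sqrt\delta\,u_2$. By (5), the shift changes $\Phi$ by at most $K\|u\|$, where $K=\sqrt\delta\,\|q\|/\kappa$. The same holds for the truncation $\Phi_n=(-n)\vee\Phi\wedge n$. So (12) with $h=1$ gives, for all real $\theta$,

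$$
\log\mathbb E\,e^{\theta\Phi_n}\le\theta\,\mathbb E\Phi_n+\sup_{a\ge0}\big(|\theta|Ka-\tfrac12a^2\big)=\theta\,\mathbb E\Phi_n+\tfrac12\theta^2K^2.
$$

Since $\Phi$ is integrable, Fatou's lemma gives the same bound for $\Phi$. Hence $\|\Phi-\mathbb E\Phi\|_{L^8}\le CK$.

*Bias.* Fix $t$, and compare $\hat Y$ with the fast process whose slow input is the constant $\bar X_t$. At time $t$ that process has the law of $Y^{\bar X_t,y_0}_{t/\delta}$. By (5) and (7),

$$
|\mathbb E\hat\phi(t)-\bar\phi(\bar X_t)|\le Ce^{-\kappa t/\delta}+C\int_0^{t/\delta}e^{-\kappa\tau}|\bar X_t-\bar X_{t-\delta\tau}|\,d\tau.
$$

By Minkowski's inequality and (11), the right side has $L^2(0,T)$-norm at most $C\sqrt\delta$. The Cauchy–Schwarz inequality now gives the first claim.

The second claim follows because a bounded uniformly continuous function is a uniform limit of Lipschitz functions. ∎

## 4. The controlled system

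Fix $N$ and let $u=u^\varepsilon\in\mathcal U_N$. Constants may depend on $N$, but not on $u$. Let $(X,Y)$ be the solution of (1) driven by $w+h\int_0^\cdot u$. The process $\hat Y$ is still driven by $w$. Put

$$
\eta=\frac{X-\bar X}{r},\qquad\zeta=\frac{Y-\hat Y}{r}.
$$

Let $\tilde\Sigma=\Sigma(X,Y)$. For $D\in\{F_x,F_y,G_x,G_y\}$, let $\tilde D=\int_0^1D(\bar X+\theta r\eta,\hat Y+\theta r\zeta)\,d\theta$. Subtracting the equations gives the exact identities

$$
\delta\dot\zeta=(A_2+\tilde G_y)\zeta+b,\qquad\zeta_0=0,\qquad b:=\tilde G_x\eta+\gamma_\varepsilon u_2,\tag{13}
$$

$$
\eta=R+\mathcal S\big[\tilde F_x\eta+\tilde F_y\zeta+\tilde\Sigma u_1\big],\tag{14}
$$

where

$$
R_t=\frac1h\int_0^tS_1(t-s)\tilde\Sigma(s)\,dw_1(s)+\frac1r\,\mathcal S\big[\hat F-\bar F(\bar X)\big]_t.
$$

**Lemma 2.** *We have $\mathbb E\|R\|_{\mathcal C}^8\le Ch^{-8}$ and*

$$
\|\eta\|_{\mathcal C}+\|\zeta\|+\|b\|\le C(1+\|R\|_{\mathcal C}).\tag{15}
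$$

*Moreover, $\mathbb E\|\tilde D-\hat D\|^2\to0$ for $D\in\{F_x,F_y,G_x,G_y,\Sigma\}$.*

**Proof.** Consider the $k$-th mode of $R_t-R_{t'}$. Apply the Burkholder–Davis–Gundy inequality to its first term, using $\sigma\le c_2$. Apply Lemma 1 to its second term with $\phi=\langle F,e_{1,k}\rangle$, whose Lipschitz constant is bounded in $k$. Since $\sqrt\delta/r=\gamma_\varepsilon/h$, we get

$$
\|\langle R_t-R_{t'},e_{1,k}\rangle\|_{L^8}\le Ch^{-1}\|q_{k,t}-q_{k,t'}\|.
$$

By Minkowski's inequality in $L^4(\Omega)$, (9) and (A),

$$
\big(\mathbb E|R_t-R_{t'}|^8\big)^{1/4}\le Ch^{-2}\sum_k\min\big(|t-t'|,1/a_{1,k}\big)\le Ch^{-2}|t-t'|^{1/2}.
$$

As $R_0=0$, Kolmogorov's continuity theorem gives the bound on $R$.

By (13) and (5), $\int_0^t|\zeta|^2\le C(1+\int_0^t|\eta|^2)$. Then (14) gives $|\eta_t|^2\le C(1+\|R\|_{\mathcal C}^2+\int_0^t|\eta|^2)$, and Gronwall's inequality yields (15). The last claim follows from (2), (15) and $r\to0$. ∎

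The next lemma identifies the effect of $\zeta$ on the slow equation. It needs no time regularity of $b$.

**Lemma 3.** *For $t\le T$ and $\chi\in L^\infty$,*

$$
\mathbb E\Big|\int_0^t\langle\chi,\tilde F_y\zeta-\hat\Psi b\rangle\,ds\Big|\to0.
$$

**Proof.** Insert (4) for $\zeta$ and use Fubini's theorem. The integral becomes $\int_0^\infty E_\tau\,d\tau$, where $t_\tau=(t-\delta\tau)_+$ and

$$
E_\tau=\int_0^{t_\tau}\langle\tilde p_s,b_s\rangle\,ds-\int_0^t\langle\bar p_s,b_s\rangle\,ds,
$$

$$
\tilde p_s=U_{\tilde G_y(s+\delta\,\cdot)}(\tau)^*\,\tilde F_y(s+\delta\tau)\chi,\qquad
\bar p_s=\Psi_\tau(\bar X_s,\hat Y_s)^*\chi.
$$

We have $|\tilde p_s|+|\bar p_s|\le Ce^{-\kappa\tau}$ and $\mathbb E\|b\|^2\le C$. By dominated convergence, it suffices to prove $\mathbb E|E_\tau|\to0$ for each fixed $\tau$.

For $s\le t_\tau$, let $(Z^s_\theta)_{\theta\le\tau}$ be the frozen process with parameter $\bar X_s$, initial value $\hat Y_s$ and noise $\delta^{-1/2}(w_2(s+\delta\theta)-w_2(s))$. Put

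$$
p_s=U_{G_y(\bar X_s,Z^s)}(\tau)^*\,F_y(\bar X_s,Z^s_\tau)\chi.
$$

Then

$$
E_\tau=\int_0^{t_\tau}\langle\tilde p_s-p_s,b_s\rangle\,ds+\int_0^{t_\tau}\langle p_s-\bar p_s,b_s\rangle\,ds-\int_{t_\tau}^t\langle\bar p_s,b_s\rangle\,ds.
$$

The third term is bounded by $C\sqrt{\delta\tau}\,\|b\|$.

*First term.* Let $\omega$ be the modulus of continuity of $\bar X$. By (5), for $\theta\le\tau$,

$$
|\bar X_{s+\delta\theta}-\bar X_s|+|\hat Y_{s+\delta\theta}-Z^s_\theta|\le C\omega(\delta\tau).
$$

So (2) and (3) give

$$
|\tilde p_s-p_s|^2\le C\int_0^\tau|(\tilde G_y-\hat G_y)(s+\delta\theta)|^2d\theta+C|(\tilde F_y-\hat F_y)(s+\delta\tau)|^2+o(1),
$$

where $o(1)$ is deterministic and uniform in $s$. By Lemma 2, $\mathbb E\int_0^{t_\tau}|\tilde p_s-p_s|^2ds\to0$. By Cauchy–Schwarz, the first term tends to $0$ in $L^1(\Omega)$.

*Second term.* The noise driving $Z^s$ is independent of $\mathcal F_s$, so the definition of $\Psi_\tau$ gives $\mathbb E[p_s\mid\mathcal F_s]=\bar p_s$. Since $b$ is adapted, $m_s=\langle p_s-\bar p_s,b_s\rangle$ is $\mathcal F_{s+\delta\tau}$-measurable and satisfies $\mathbb E[m_s\mid\mathcal F_s]=0$. Hence $\mathbb E[m_sm_{s'}]=0$ for almost all $(s,s')$ with $|s-s'|\ge\delta\tau$. It follows that

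$$
\mathbb E\Big(\int_0^{t_\tau}m_s\,ds\Big)^2\le2\delta\tau\,\mathbb E\int_0^{t_\tau}m_s^2\,ds\le C\delta\tau\to0.\qquad∎
$$

We now regard $B,Q,\hat\Psi,\hat M,\tilde D$ and $\hat D$ as operators acting pointwise in time, on $\mathcal H$ or, for $\hat M$, from $\mathcal H^2$ to $\mathcal H$. Their norms are bounded by a deterministic constant.

**Lemma 4.** *Every sequence $\varepsilon\to0$, with controls $u^\varepsilon\in\mathcal U_N$, has a subsequence along which, almost surely,*

$$
\hat M\hat M^*\to Q\ \text{ in the weak operator topology},\qquad\|\eta-\Gamma\hat Mu\|_{\mathcal C}\to0.
$$

**Proof.** The countably many functions $1_{[0,t]}e_{1,k}$, with $t$ rational, span a dense subspace of $\mathcal H$. For $\chi,\chi'\in L^\infty$, the functions $\langle\chi,(F_x+\Psi G_x)\chi'\rangle$ and $\langle M^*\chi,M^*\chi'\rangle$ are bounded and uniformly continuous on $H^2$, by (2) and (8). Lemmas 1–3 and a diagonal argument therefore give a subsequence along which the following hold almost surely.

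- (a) $R\to0$ in $\mathcal C$. By (15), $\eta,\zeta,b$ stay bounded in $\mathcal H$.
- (b) Each $\tilde D-\hat D\to0$ in $L^2((0,T)\times(0,L))$. These functions are uniformly bounded, so they tend to $0$ strongly as multiplication operators on $\mathcal H$.
- (c) $\hat F_x+\hat\Psi\hat G_x\to B$ and $\hat M\hat M^*\to Q$ in the weak operator topology.
- (d) $\tilde F_y\zeta-\hat\Psi b\to0$ weakly in $\mathcal H$.

Fix an outcome at which (a)–(d) hold. By (14), (a) and the compactness of $\mathcal S$, the paths $\eta$ form a relatively compact set. Using the definition of $b$, rewrite (14) as $\eta=R+\mathcal S[B\eta+\hat Mu+\rho]$, where

$$
\rho=(\tilde F_y\zeta-\hat\Psi b)+(\tilde F_x+\hat\Psi\tilde G_x-B)\eta+(\tilde\Sigma-\hat\Sigma)u_1+(\gamma_\varepsilon-\gamma)\hat\Psi u_2.
$$

Each term tends weakly to $0$. For the first this is (d). For the second, use (b), (c) and the relative compactness of the paths $\eta$. For the third, use (b) and the self-adjointness of $\tilde\Sigma-\hat\Sigma$. The fourth tends to $0$ in norm.

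Since $\mathcal S$ is compact,

$$
\eta-\Gamma\hat Mu=(1-\mathcal SB)^{-1}(R+\mathcal S\rho)\to0\quad\text{in }\mathcal C.\qquad∎
$$

## 5. Proof of the theorem

Put $V_\varepsilon=-h^{-2}\log\mathbb E\,e^{-h^2\Lambda(\eta^\varepsilon)}$. By (10), we must show that $V_\varepsilon$ converges to

$$V_*:=\inf_{v\in\mathcal H}\,[J(v)+\Lambda(\Gamma v)].$$

**Upper bound.** Fix $v\in\mathcal H$. Put $\varphi=Q^{-1}v$ and $u=\hat M^*\varphi$. Since $\hat Y$ is uncontrolled and adapted, this defines a control, and it lies in $\mathcal U_N$ for some $N$ independent of $\varepsilon$.

Take a sequence attaining $\limsup V_\varepsilon$, and apply Lemma 4. Almost surely along the subsequence,

$$
\tfrac12\|u\|^2=\tfrac12(\hat M\hat M^*\varphi,\varphi)\to J(v),\qquad\hat Mu\rightharpoonup Q\varphi=v.
$$

Since $\Gamma$ is compact, $\eta\to\Gamma v$. By (12) and bounded convergence, $\limsup V_\varepsilon\le J(v)+\Lambda(\Gamma v)$. Hence $\limsup V_\varepsilon\le V_*$.

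**Lower bound.** Fix $N$. By §2.3, we can choose $u=u^\varepsilon\in\mathcal U_N$ with

$$
V_\varepsilon\ge\mathbb E\big[\tfrac12\|u\|^2+\Lambda(\eta)\big]-8N^{-2}\sup|\Lambda|^2-\varepsilon.
$$

Take a sequence attaining $\liminf V_\varepsilon$, and apply Lemma 4. We claim that, at every outcome where its conclusions hold,

$$
\liminf\big[\tfrac12\|u\|^2+\Lambda(\eta)\big]\ge V_*.
$$

Fix such an outcome. Pass to a further subsequence that attains this lower limit and along which the bounded sequence $\hat Mu$ converges weakly to some $v$. Then $\eta\to\Gamma v$. With $\varphi=Q^{-1}v$,

$$
\tfrac12\|u\|^2\ge(\varphi,\hat Mu)-\tfrac12\|\hat M^*\varphi\|^2\longrightarrow(\varphi,v)-\tfrac12(Q\varphi,\varphi)=J(v).
$$

This proves the claim. Fatou's lemma gives $\liminf V_\varepsilon\ge V_*-8N^{-2}\sup|\Lambda|^2$, and we let $N\to\infty$.

The sublevel sets of $I$ were shown to be compact in §2.2, so the proof is complete. ∎

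## 6. Comparison with the statement in [GSS]

Nothing in this section is used in the proof above.

### 6.1 The viable pair formula

Call $(\psi,P)$ *viable* if $P(du\,dy\,dt)=\nu(du\mid y,t)\,\mu^{\bar X_t}(dy)\,dt$ for a probability kernel $\nu$ on $H^2$, if $\int|u|^2dP<\infty$, and if

$$
\psi_t=\int_{\{s\le t\}}S_1(t-s)\big[(F_x+\Psi G_x)(\bar X_s,y)\psi_s+M(\bar X_s,y)u\big]\,P(du\,dy\,ds).\tag{16}
$$

This is Definition 3.1 of [GSS], with $\Psi G_x$ added to their drift.

That definition also requires $\int|y|_{H^\theta}^2dP<\infty$ for some $\theta>0$, which is automatic. For $\theta<\frac12$ their operators satisfy $H^\theta=D((-A_2)^{\theta/2})$. Also $\sum_ka_{2,k}^{\theta-1}<\infty$ and $|(-A_2)^{\theta/2}S_2(t)|_{\rm op}\le Ct^{-\theta/2}$. The mild formula at time $1$ for the stationary frozen process then gives $\int|y|^2_{H^\theta}\mu^x(dy)\le C(1+|x|^2)$.

We have

$$
I(\psi)=\inf\Big\{\tfrac12\int|u|^2dP:\ (\psi,P)\text{ viable}\Big\}.\tag{17}
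$$

Indeed, (16) says that $\psi=\Gamma v$, where $v_t=\iint M(\bar X_t,y)u\,\nu(du\mid y,t)\,\mu^{\bar X_t}(dy)$. So both sides of (17) are infinite off $\mathcal W$. For $\psi=\Gamma v$, put $\varphi=Q^{-1}v$ and integrate the inequality

$$\tfrac12|u|^2\ge\langle\varphi_t,Mu\rangle-\tfrac12|M^*\varphi_t|^2$$

against $P$. This gives $\frac12\int|u|^2dP\ge J(v)$. The point mass at $u=M(\bar X_t,y)^*\varphi_t$ defines a viable pair that attains equality.

The same argument applies without $\Psi G_x$. Thus the rate function of [GSS] is the function $I_0$ obtained from $I$ by replacing $B$ with $B-K$, where

$$
K(t)=\int(\Psi G_x)(\bar X_t,y)\,\mu^{\bar X_t}(dy).
$$

### 6.2 When the original statement holds

**Proposition.** *The Laplace principle holds with rate function $I_0$ if and only if $K(t)=0$ for almost every $t$.*

**Proof.** Both $I$ and $I_0$ have compact sublevel sets. By the theorem and uniqueness of the rate function [DE, §1.3], the principle holds with $I_0$ exactly when $I_0=I$. This is clearly so if $K=0$.

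Conversely, suppose $I_0=I$. Evaluating both at $\Gamma Q^{1/2}v$ gives $\|v+Wv\|=\|v\|$ for all $v\in\mathcal H$, where $W=Q^{-1/2}K\Gamma Q^{1/2}$. Since $|(Wv)_t|\le C\int_0^t|v_s|\,ds$, the operator $W$ has spectral radius $0$. So the complexification of $1+W$ is unitary with spectrum $\{1\}$, and hence $W=0$. The range of $\Gamma$ is dense in $\mathcal H$, so $K=0$. ∎

The term is lost in the first display of Appendix B of [GSS]. There Itô's formula is applied with $G(\bar X,Y)$ in the fast drift, whereas the controlled equation contains $G(X,Y)$. The difference is of order $r$, and the identity is later divided by $r$.

### 6.3 A direct counterexample

This computation is independent of our theorem. Let $L=\pi$, let $A_1=A_2$ be the Dirichlet Laplacian, and take

$$
f=y,\qquad g=x,\qquad\sigma=1,\qquad x_0=y_0=0.
$$

All hypotheses of [GSS] hold, with $\lambda=1$ and $L_g=0$. We have $\bar X=0$, $F_x=0$ and $\Psi=(-A_2)^{-1}$.

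The first Fourier coefficients $x_t,y_t$ of $X^\varepsilon,Y^\varepsilon$ satisfy

$$
dx=(y-x)\,dt+\sqrt\varepsilon\,d\beta_1,\qquad\delta\,dy=(x-y)\,dt+\sqrt\delta\,d\beta_2,
$$

with independent Brownian motions $\beta_1,\beta_2$. Adding the equations gives

$$
(1+\delta)x_T=\sqrt\varepsilon\,\beta_1(T)+\sqrt\delta\,\beta_2(T)-\delta(y_T-x_T).
$$

The process $y-x$ is an Ornstein–Uhlenbeck process with variance at most $\frac12$ when $\varepsilon\le1$. So $x_T/\sqrt\varepsilon$ is a centred Gaussian variable whose variance tends to $(1+\gamma^2)T$. At speed $h^2$, the rate function of $x_T/r$ is therefore

$$
\frac{z^2}{2T(1+\gamma^2)}.
$$

This agrees with our theorem, because $A_1+B=0$ and $Q=1+\gamma^2$ on the first mode. In $I_0$ the drift on that mode is $-1$, so the contraction principle would instead give

$$
\frac{z^2}{(1-e^{-2T})(1+\gamma^2)}.
$$

The two functions differ for every $T>0$, in both regimes.
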